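# A degree of categoricity that is not strong

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Turing degree below $\mathbf 0''$ that is the degree of categoricity of a computable structure but is not the strong degree of categoricity of any computable structure. This settles a question going back to Fokina, Kalimullin and Miller. The degree is not treeable, which also answers a question of Csima and Rossegger. We further prove that a degree below $\mathbf 0''$ is a strong degree of categoricity if and only if it is treeable. The counterexample uses the self-modulus padding with which Li and Reimann built reals that are not random for any continuous measure.

## 1. Introduction

Let $\mathcal A$ be a computable structure in a computable language. Its *categoricity spectrum* $\operatorname{CatSpec}(\mathcal A)$ is the set of degrees that compute an isomorphism from $\mathcal A$ to each of its computable copies. If this set has a least element, that element is the *degree of categoricity* of $\mathcal A$.

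A degree $\mathbf d$ is a *strong degree of categoricity* if some structure with degree of categoricity $\mathbf d$ has two computable copies between which every isomorphism computes $\mathbf d$. Both notions are due to Fokina, Kalimullin and Miller [FKM], and the following question has been open since their work.

> Is every degree of categoricity a strong degree of categoricity?

It is recorded as open in, for example, [Tu] and [LG].

### Previous results

Every degree of categoricity is hyperarithmetic (Csima, Franklin and Shore [CFS]). Relative to a cone, the answer to the question is positive (Csima and Harrison-Trainor [CH]).

Bazhenov, Kalimullin and Yamaleev [BKY], and Csima and Stephenson [CS], built structures whose degree of categoricity is not witnessed by a single pair of copies. Turetsky [Tu] built one for which no finite set of copies suffices. In these examples the degree is still a strong degree of categoricity of another structure. Lakerdas-Gayle [LG] gave necessary conditions for a counterexample.

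Csima and Ng [CN] proved that every degree below $\mathbf 0'$ is a strong degree of categoricity. Csima and Rossegger [CR] extended this to every interval $[\mathbf 0^{(\alpha)},\mathbf 0^{(\alpha+1)}]$ with $\alpha$ computable.

Following [CR], a degree is *treeable* if it is the least degree of a path through some computable tree in $\omega^{<\omega}$. Csima and Rossegger showed that strong degrees of categoricity are treeable, and that the converse holds above $\mathbf 0''$. They asked whether every treeable degree is a degree of categoricity (Question 1), and whether every degree of categoricity is treeable (Question 2).

### New results

**Theorem A.** *There is a degree of categoricity $\mathbf d<\mathbf 0''$ that is not treeable, and hence is not a strong degree of categoricity. For every computable ordinal $\alpha\ge2$, there is also a non-treeable degree of categoricity strictly between $\mathbf 0^{(\alpha)}$ and $\mathbf 0^{(\alpha+2)}$.*

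This answers the question above and Question 2 of [CR] negatively. By [CN] and [CR], the two jumps in these bounds cannot be replaced by one.

For a uniformly computable sequence $\vec T=(T_n)_{n\in\omega}$ of subtrees of $\omega^{<\omega}$, put
$$\operatorname{Spec}(\vec T)=\{\mathbf x:\mathbf x\text{ computes a path through each }T_n\text{ that has a path}\}.$$
The paths need not be computed uniformly in $n$.

**Theorem B.** *The set $\operatorname{Spec}(\vec T)$ is the categoricity spectrum of a computable structure in each of the following cases:*

*(a) every $T_n$ has a $\mathbf 0''$-computable path;*

*(b) every degree in $\operatorname{Spec}(\vec T)$ is at least $\mathbf 0''$.*

**Theorem C.** *A degree $\mathbf d\le\mathbf 0''$ is a strong degree of categoricity if and only if it is treeable.*

Theorem C contains the theorem of [CN] and the result of [CR] on $[\mathbf 0',\mathbf 0'']$, since all those degrees are treeable. Together with [CR], it answers Question 1 for every degree comparable with $\mathbf 0''$. We do not settle Question 1 for the remaining degrees.

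### Methods and credit

A *self-modulus* of a set is a function of the same degree such that every function dominating it computes the set. Li and Reimann [LR, §§4–6] pad reals with blocks $1^{f(n)}0$, where $f$ is a self-modulus. They interleave these blocks with forcing steps, and they also build perfect sets of padded reals.

We use this padding to build a class of generic reals in which no single member can recover the modulus, but any two distinct members can. Arbitrarily good approximations to a suitable member $D$ will then together compute $D$, although no single $\Pi^0_2$ property of $D$ guarantees computing $D$. The construction also draws on Friedberg's jump inversion and on Mostowski's trick of coding into a pair of generics.

The structures in Section 3 are those of Turetsky [Tu], who uses the labelling method of [DKL+]. Theorem B(b) is a variation on his construction. Theorem B(a) needs an additional device, because in that construction it takes $\mathbf 0''$ to locate the coded tree inside the structure. We prove both parts in full.

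### Conventions

The empty string is $\lambda$, and $[T]$ is the set of paths through $T$. Fix a computable list $\sigma_0=\lambda,\sigma_1,\dots$ of $\omega^{<\omega}$, without repetitions, in which each string comes after its proper initial segments.

A set $Z$ is a $\Pi^0_2$ *singleton* if $\{Z\}$ is a $\Pi^0_2$ class. For computable $\alpha$, the degree $\mathbf 0^{(\alpha)}$ contains one [Sa, II.4]. We also use the following standard fact (see [JM]).

**Lemma 1.** *From an index for a $\Pi^0_2$ class $\mathcal R\subseteq 2^\omega$ one can compute an index for a computable tree whose paths have exactly the degrees of the members of $\mathcal R$.*

*Proof.* Write $\mathcal R=\{X:\forall i\,\exists j\ \rho(i,X{\restriction}j)\}$, where $\rho$ is computable and preserved under extension of the string. Replace $X\in\mathcal R$ by the sequence $(X{\restriction}j_i)_i$, where $j_i$ is the least $j\ge i$ with $\rho(i,X{\restriction}j)$. This sequence has the degree of $X$. The sequences so obtained are characterized by pairwise compatibility of the terms and a decidable condition on each term. So they are the paths through a computable tree. ∎

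The graphs of the isomorphisms between two computable structures form a $\Pi^0_2$ class. Hence every strong degree of categoricity is treeable.

## 2. The degree

For an oracle $B$, let $f^B_s(n)$ be the last stage $t\le s$ at which a number $\le n$ is enumerated into $B'$, or $0$ if there is none. This function is $B$-computable and nondecreasing in both $n$ and $s$. Its limit $f^B$ is a self-modulus of $B'$ relative to $B$. That is, $f^B\le_T B'$, and
$$h(n)\ge f^B(n)\text{ for all but finitely many }n\quad\Longrightarrow\quad B'\le_T B\oplus h. \tag{1}$$

**Lemma 2.** *For every $B$ there are a $\Pi^0_1(B)$ class $\mathcal C\subseteq\omega^\omega$ and a member $Y^*\le_T B'$ of $\mathcal C$ such that:*

*(a) $B'\le_T B\oplus Y$ for every $Y\in\mathcal C$;*

*(b) $\{Y^*\}$ is not a $\Pi^0_1(B)$ class.*

*Proof.* Write $f=f^B$. Let $Y\in\mathcal C$ if and only if, for all $n\le s$:

> if $Y(n)$ is odd, or if $Y(n),\dots,Y(s)$ are all even, then $Y(n)\ge f_s(n)$.

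This is a $\Pi^0_1(B)$ condition.

Let $Y\in\mathcal C$. If $Y$ has finitely many odd entries, then $Y(n)\ge f(n)$ for almost all $n$. Otherwise, for every $n$, the first odd entry at a position $\ge n$ is at least $f(n)$. In both cases (1) gives (a).

Let $(O_e)$ list the $B$-c.e. subsets of $\omega^{<\omega}$ that are closed under extension. Using $B'$, we build strings $\tau_0=\lambda\subset\tau_1\subset\cdots$.

Given $\tau_e$, call $\tau\supseteq\tau_e$ *permitted* if $\tau(n)$ is even and at least $f_{|\tau|}(n)$ whenever $|\tau_e|\le n<|\tau|$. Ask whether some permitted string lies in $O_e$. If so, let $\tau$ be the first one found. If not, let $\tau=\tau_e$. Put
$$\tau_{e+1}=\tau^\frown\big(2f(|\tau|)+1\big).$$

Let $Y^*=\bigcup_e\tau_e$, so $Y^*\le_T B'$. Each odd entry $Y^*(n)$ exceeds $f(n)$, and each run of even entries lies within one permitted extension. Hence $Y^*\in\mathcal C$.

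Consider a $\Pi^0_1(B)$ class containing $Y^*$, say the class of sequences with no initial segment in $O_e$. The answer at step $e$ must have been negative. Extend $\tau_e$ to a sequence $Y$ by putting $Y(n)=2f(n)$ for $n\ge|\tau_e|$. Every initial segment of $Y$ extending $\tau_e$ is permitted, so $Y$ also belongs to the class. Finally $Y\ne Y^*$, since $Y$ has only finitely many odd entries. ∎

The next lemma is the padding construction.

**Lemma 3.** *For every $Z$ there is an injection $J:\omega^\omega\to2^\omega$ such that:*

*(a) $J(Y)$ is 1-generic relative to $Z$, and $J(Y)\oplus Z'\equiv_T Y\oplus Z'$;*

*(b) if $Y_0\neq Y_1$, then $Z'\le_T Z\oplus J(Y_0)\oplus J(Y_1)$;*

*(c) the image under $J$ of a $\Pi^0_1(Z')$ class is $\Pi^0_2(Z)$;*

*(d) the preimage under $J$ of a $\Pi^0_2(Z)$ class is $\Pi^0_1(Z')$.*

*Proof.* Write $f=f^Z$. Let $(V_e)$ list the $Z$-c.e. sets of binary strings that are closed under extension. Using $Z'$, we define by recursion on $s$ an *active word* $w_s$ and a *passive word* $u_s$ of the same length.

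At step $s$, let $\eta_s=x_0\cdots x_{s-1}$, where $x_t=w_t$ if $\sigma_t\subset\sigma_s$, and $x_t=u_t$ otherwise. If there is a string $\rho$ with $\eta_s0\rho\in V_{|\sigma_s|}$, let $\rho_s$ be the first one found. Otherwise let $\rho_s=\lambda$. Put
$$w_s=0\,\rho_s\,1^{f(s)}\,0,\qquad u_s=1^{|w_s|-1}\,0 .$$
Define $J(Y)=x_0x_1\cdots$, where $x_s=w_s$ if $\sigma_s\subset Y$, and $x_s=u_s$ otherwise.

The words $w_s$ and $u_s$ differ in their first bit. So $J$ is injective, and $J(Y)\oplus Z'\equiv_TY\oplus Z'$.

Suppose $\sigma_s=Y{\restriction}e$. For $t<s$ we have $\sigma_t\subset Y$ if and only if $\sigma_t\subset\sigma_s$. Hence $\eta_sw_s\subset J(Y)$. By construction, $\eta_sw_s$ either lies in $V_e$ or has no extension in $V_e$. This proves (a).

It also shows that $Z'$ can decide from $Y{\restriction}e$ whether $J(Y)$ has an initial segment in $V_e$. A $\Pi^0_2(Z)$ class consists of the reals that have an initial segment in $V_{e(n)}$ for every $n$, for some computable function $e(n)$. This proves (d).

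For (b), distinct $Y_0,Y_1$ share only finitely many initial segments. So for almost all $s$, at least one of $J(Y_0),J(Y_1)$ uses $u_s$. Their only common zero within the $s$-th word is then its last bit. Thus $J(Y_0)\oplus J(Y_1)$ computes the increasing sequence of last positions of the words. The $s$-th of these positions is at least $f(s)$, so (1) applies.

For (c), let the given class be $[T]$, where $T$ is a $Z'$-computable tree. Let $\mathcal K$ consist of all $x_0x_1\cdots$, with $x_s\in\{u_s,w_s\}$, such that $\{\sigma_s:x_s=w_s\}$ is a chain contained in $T$ and closed under initial segments. Then $\mathcal K$ is the set of paths through a $Z'$-computable binary tree. Membership in that tree is $\Pi^0_2(Z)$, so $\mathcal K$ is $\Pi^0_2(Z)$.

The image $J([T])$ consists of the members of $\mathcal K$ that use infinitely many active words. Every word ends in $0$, active words begin with $0$, and passive words have the form $1^\ell0$ with $\ell\ge1$. Hence a member of $\mathcal K$ uses infinitely many active words exactly when $00$ occurs in it infinitely often. This is a $\Pi^0_2$ condition. ∎

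We recall that if $X$ is 1-generic relative to $Z$, then
$$Z'\not\le_T Z\oplus X. \tag{2}$$
Indeed, suppose $\Phi^{Z\oplus X}=Z'$. The strings $\xi$ such that $\Phi^{Z\oplus\xi}(n){\downarrow}=0$ for some $n\in Z'$ form a $Z$-c.e. set containing no initial segment of $X$. So some $\xi_0\subset X$ has no extension in this set. Then $n\notin Z'$ if and only if $\Phi^{Z\oplus\xi}(n){\downarrow}=0$ for some $\xi\supseteq\xi_0$. This makes the complement of $Z'$ c.e. in $Z$, which is impossible.

**Proposition 4.** *Let $Z$ be a $\Pi^0_2$ singleton of degree $\mathbf z$. There are a non-treeable degree $\mathbf d$ with $\mathbf z<\mathbf d<\mathbf z''$ and a uniformly computable sequence $\vec T$ of trees, each having a path, such that*
$$\operatorname{Spec}(\vec T)=\{\mathbf x:\mathbf x\ge\mathbf d\}.$$

*Proof.* Apply Lemma 2 with $B=Z'$, and take $J$ from Lemma 3. Put
$$\mathcal P=J(\mathcal C),\qquad D=J(Y^*),\qquad \mathbf d=\deg(Z\oplus D).$$
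Then $\mathcal P$ is $\Pi^0_2(Z)$, $D\in\mathcal P$, and $D\le_TZ''$. Genericity and (2) give $\mathbf z<\mathbf d<\mathbf z''$. Moreover,
$$X_0,X_1\in\mathcal P\text{ and }X_0\ne X_1\quad\Longrightarrow\quad Z''\le_TZ\oplus X_0\oplus X_1. \tag{3}$$
To see this, note that the join computes $Z'$ by Lemma 3(b). It therefore computes $J^{-1}(X_0)\in\mathcal C$ by Lemma 3(a), and then $Z''$ by Lemma 2(a).

*The degree $\mathbf d$ is not treeable.* Let $T$ be a computable tree with a path $\Phi^{Z\oplus D}$. The class
$$\mathcal R=\{X\in\mathcal P:\Phi^{Z\oplus X}\text{ is total and lies in }[T]\}$$
is $\Pi^0_2(Z)$ and contains $D$. If $\mathcal R=\{D\}$, then $\{Y^*\}=J^{-1}(\mathcal R)$ is $\Pi^0_1(Z')$, contrary to Lemma 2(b). So $\mathcal R$ contains some $X\ne D$.

If the path $\Phi^{Z\oplus X}$ computed $D$, then $Z\oplus X$ would compute $Z''$ by (3), contradicting (2). Thus $T$ has a path that does not compute $\mathbf d$.

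*The sequence $\vec T$.* Since $D\le_TZ''$, there is a $\Pi^0_2$ formula $\psi$ such that, for binary strings $\xi$,
$$\xi\subset D\iff\exists m\ \psi(Z,\xi,m).$$
As $Z$ is a $\Pi^0_2$ singleton, the classes
$$\mathcal P_{n,m}=\{Z\oplus X: X\in\mathcal P\text{ and }\psi(Z,X{\restriction}n,m)\}$$
are uniformly $\Pi^0_2$, without an oracle. Convert them to trees by Lemma 1. For each $n$, join the trees for all $m$ under a new root to form $T_n$. The degrees of the paths through $T_n$ are exactly those of the sets $Z\oplus X$ with $X\in\mathcal P$ and $X{\restriction}n=D{\restriction}n$.

In particular, $\mathbf d$ computes a path through every $T_n$. Conversely, suppose $\mathbf x$ does. Then for each $n$ it computes some $Z\oplus X_n$ with $X_n\in\mathcal P$ and $X_n{\restriction}n=D{\restriction}n$. If $X_0=D$, then $\mathbf x\ge\mathbf d$. Otherwise $X_n\ne X_0$ for large $n$, and (3) gives $\mathbf x\ge\mathbf z''>\mathbf d$. ∎

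## 3. From trees to structures

This section describes a construction that depends on a rule for enumerating a tree $Q$. Sections 4 and 5 supply two such rules.

### 3.1 Strategies and nodes

A *strategy* is a finite string over $\omega\cup\{\infty\}$. At stage $s$ we compute a strategy $\delta_s$ of length $s$, one entry at a time. A strategy $a$ is *visited* at stage $s$ if $a\subseteq\delta_s$. If also $|a|<s$, then $a$ *acts* and chooses its *outcome* $\delta_s(|a|)$.

At its first action, a strategy has outcome $0$. At each later action it performs a test, specified below. If the test succeeds, the outcome is $\infty$. Otherwise the outcome is the number of its earlier actions with outcome $\infty$.

A strategy is *true* if it is visited infinitely often. Each true strategy has exactly one true immediate extension. So the true strategies form a sequence $a_0\subset a_1\subset\cdots$ with $|a_k|=k$, and this sequence is computable from $\emptyset''$.

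Alongside the stages we enumerate a rooted tree $Q$ with root $*$. Each node $v$ has a strategy $o(v)$ as its *owner*. Nodes are coded by numbers, and the parent and owner of a node are computable from its code. We require that:

* $o(*)=\lambda$, and $o(v)\subseteq o(w)$ whenever $w$ is a child of $v$;
* $Q$ is an increasing union of finite subtrees $Q_s$, where $Q_s$ is computed from $\delta_0,\dots,\delta_s$;
* the owner of each node in $Q_s$ has been visited by stage $s$.

In our applications, membership of a node in $Q$ is witnessed by finitely many visits, including one to its owner. We let $Q_s$ consist of the nodes that, together with their ancestors, have codes at most $s$ and are witnessed by stage $s$.

Let $c_s(v)$ be the number of stages before $s$ at which $o(v)$ is visited, and let $c(v)=\sup_sc_s(v)\le\omega$. The node $v$ is *live* if its owner is true, that is, if $c(v)=\omega$. Otherwise it is *dead*.

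### 3.2 The structure

The language has unary relations $U_v$ and binary relations $E_w$, $L_m$ and $R$, for $v,w,m\in\omega$.

The structure $\mathcal S$ consists of *points* and *tags*. The points *over* $v\in Q$ are the pairs $(v,H)$, where $H$ is a finite set of children of $v$. Write $0_v=(v,\emptyset)$. The relations on points are as follows.

* $U_v$ holds of exactly the points over $v$.
* If $w$ is a child of $v$, then $E_w$ relates each $(v,H)$ to $(v,H\mathbin\triangle\{w\})$. It holds of no other pairs.
* $R((v,H),(w,K))$ holds exactly when $w$ is a child of $v$ and
$$w\in H\iff |K|\text{ is odd}.$$

Points also carry *labels*. The point $0_v$ has the labels $m<c(v)+2$. Every other point over $v$ has the labels $m<c(v)$. For each label $m$ of a point $x$ there is one tag $t$, and $L_m(t,x)$ holds. There are no other relations.

Over a live node, every point has every label. Over a dead node $v$, only $0_v$ has a label $\ge c(v)$.

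The domain is an infinite c.e. set on which the relations are uniformly decidable. Enumerating it without repetitions makes $\mathcal S$ a computable structure with domain $\omega$. Our final structure will be
$$\mathcal A=(\mathcal S,0_*),$$
in which $0_*$ is named by a constant.

### 3.3 The tests

**Odd lengths.** Let $W_e$ be the $e$-th c.e. set. The test of a strategy of length $2e+1$ succeeds at stage $s$ if $|W_{e,s}|$ exceeds the number of its earlier $\infty$ outcomes. Hence $a_{2e+2}$ ends in $\infty$ exactly when $W_e$ is infinite. It follows that
$$\text{any enumeration of infinitely many true strategies computes }\emptyset''. \tag{4}$$

**Even lengths.** Let $(M_e)$ list all c.e. sets of unnegated atomic facts about natural numbers in our language. For every computable structure with domain $\omega$, its set of true atomic facts occurs in this list.

A strategy $a$ of length $2e$ maintains a finite map $v\mapsto z_v$ from nodes to numbers, initially empty. Suppose it performs a test at stage $s$. Let $r<s$ be the most recent stage at which it had outcome $\infty$, and put
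$$N=\{v\in Q_r:o(v)\not\subseteq a\}.$$
If there is no such stage, put $N=\emptyset$.

The test succeeds if $z$ has an extension with domain $N$ and values below $s$ for which the facts enumerated into $M_e$ by stage $s$ show that:

* for each $v\in N$, $U_v(z_v)$ holds and $z_v$ has label $c_s(v)+1$;
* $R(z_v,z_w)$ holds whenever $v,w\in N$ and $w$ is a child of $v$.

In that case $a$ replaces $z$ by the least such extension. This completes the construction.

### 3.4 Automorphisms

A *flow* is a family $(H_v)_{v\in Q}$, where $H_v$ is a finite set of children of $v$, such that:

* $H_v=\emptyset$ for every dead $v$;
* for every child $w$ of $v$, we have $w\in H_v$ if and only if $|H_w|$ is odd.

The automorphisms of $\mathcal S$ are exactly the maps $(v,H)\mapsto(v,H\mathbin\triangle H_v)$ given by flows, extended in the unique way to tags. Indeed, preserving the $U_v$ and $E_w$ forces a map to have this form. Preserving labels is then the first condition, and preserving $R$ is the second. An automorphism and its flow compute each other.

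A *live branch from $w$* is an infinite sequence $w=v_0,v_1,\dots$ of live nodes in which $v_{i+1}$ is a child of $v_i$.

**Lemma 5.** *Let $H$ be a finite set of children of $*$. A degree computes an automorphism taking $0_*$ to $(*,H)$ if and only if it computes a live branch from each $w\in H$.*

*Proof.* Take a flow with $H_*=H$, and let $v_0\in H$. Then $|H_{v_0}|$ is odd, so $v_0$ is live and we can choose $v_1\in H_{v_0}$. Repeating this computes a live branch.

Conversely, suppose the branches are given. Put $H_*=H$. For $v$ on one of the branches, let $H_v$ contain just the next node. Put $H_v=\emptyset$ elsewhere. This is a flow computable from the branches. ∎

Let $\mathcal L$ be the set of degrees that compute a live branch from every child of $*$ from which there is one.

**Lemma 6.** *We have $\mathcal L\cap\operatorname{CatSpec}(\mathcal S)\subseteq\operatorname{CatSpec}(\mathcal A)\subseteq\mathcal L$.*

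*Proof.* If there is a live branch from a child $w$ of $*$, then $(\mathcal S,(*,\{w\}))$ is a computable copy of $\mathcal A$. Every isomorphism from $\mathcal A$ to this copy computes a live branch from $w$. This gives the second inclusion.

For the first, let $\mathbf x\in\mathcal L\cap\operatorname{CatSpec}(\mathcal S)$, and let $(\mathcal M,p)$ be a computable copy of $\mathcal A$. Take an $\mathbf x$-computable isomorphism $h:\mathcal S\to\mathcal M$. The point $h^{-1}(p)$ lies in the orbit of $0_*$. By Lemma 5 and the definition of $\mathcal L$, some $\mathbf x$-computable automorphism $\theta$ takes $0_*$ to $h^{-1}(p)$. Then $h\circ\theta$ is an isomorphism from $\mathcal A$ to $(\mathcal M,p)$. ∎

### 3.5 Matching a computable copy

Fix a computable copy $\mathcal M$ of $\mathcal S$ and an isomorphism $g:\mathcal S\to\mathcal M$, not necessarily computable. Let $M_e$ be the set of atomic facts true in $\mathcal M$. Put
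$$k=2e,\qquad F=\{v\in Q:o(v)\subseteq a_k\}.$$
Membership of a node in $F$ is decidable. All nodes of $F$ are live, and children of nodes outside $F$ are outside $F$.

**Lemma 7.** *There is a computable assignment of a point $z_v\in\mathcal M$ over $v$ to each $v\in Q\setminus F$ such that:*

*(a) $R(z_v,z_w)$ holds whenever $v\notin F$ and $w$ is a child of $v$;*

*(b) $z_v=g(0_v)$ whenever $v$ is dead;*

*(c) if $v\in F$ and each strategy owns only finitely many children of $v$, then $R(g(0_v),z_w)$ holds for all but finitely many children $w\notin F$ of $v$.*

*Proof.* Write $a=a_k$.

*Claim.* Suppose $a^\frown\infty$ is visited at stage $r$, and a strategy $b\not\subseteq a$ is visited at stages $t\le r$ and $s>r$. Then $b\supseteq a^\frown\infty$.

If not, $b$ and $a^\frown\infty$ are incomparable. Let $b_0\subseteq a$ be their longest common initial segment. At stages $t,r,s$, the strategy $b_0$ has outcomes $p,q,p$ with $p\ne q$. A finite outcome never recurs after a different outcome has intervened. So $p=\infty$ and $q$ is finite. In particular $b_0\ne a$, so $b_0^\frown q\subseteq a$. But after the $\infty$ outcome at stage $s$, the strategy $b_0^\frown q$ is never visited again. This contradicts the truth of $a$ and proves the claim.

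Next we show that $a$ has outcome $\infty$ infinitely often. Its first test succeeds, because $N=\emptyset$. Suppose that $r$ is the last stage at which it has outcome $\infty$. All later tests use the same finite set $N$, which contains the domain of the map $z$ chosen at stage $r$.

By the claim, no owner of a node $v\in N$ is visited after stage $r$. So for $v\in N$ and $s>r$,
$$c_s(v)=c(v)\le c_r(v)+1 .$$
If $v$ is in the domain of $z$, then $z_v$ was seen at stage $r$ to have label $c_r(v)+1\ge c(v)$. Hence $z_v=g(0_v)$.

The map $v\mapsto g(0_v)$ on $N$ therefore extends $z$. It satisfies all the required facts, since $0_v$ has label $c(v)+1$ and $R(0_v,0_w)$ holds for each child $w$ of $v$. So a later test succeeds, a contradiction.

Let $z$ be the union of the maps chosen by $a$. It is computable on its domain $Q\setminus F$ and satisfies (a). If $v$ is dead, a sufficiently late successful test shows that $z_v$ has label $c(v)+1$. This gives (b).

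For (c), the children $w\notin F$ for which $R(g(0_v),z_w)$ fails form a c.e. set, since $g(0_v)$ is a single number and $\mathcal M$ is computable. By (b), all of them are live. If there were infinitely many, their owners would form an infinite c.e. set of true strategies, contrary to (4). ∎

A *section* is a choice of points $y_v\in\mathcal M$ over $v$, for all $v\in Q$, such that $R(y_v,y_w)$ holds whenever $w$ is a child of $v$, and $y_v=g(0_v)$ for every dead $v$.

**Lemma 8.** *(a) Every section computes an isomorphism $\mathcal S\to\mathcal M$.*

*(b) Suppose points $y_w\in\mathcal M$ are given over some of the children $w$ of $v$, and $R(g(0_v),y_w)$ fails for only finitely many of them. Then some point $y$ over $v$ satisfies $R(y,y_w)$ for all of them.*

*Proof.* (a) Write $g^{-1}(y_v)=(v,H_v)$. Then $(H_v)$ is a flow. Composing its automorphism with $g$ gives an isomorphism that takes each $0_v$ to $y_v$. The image of $(v,H)$ is computed from $y_v$ by following the edges $E_w$ for $w\in H$. The image of a tag is found by searching for the unique tag with the right label and point.

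(b) Take $y=g((v,H))$, where $H$ is the finite set of exceptions. ∎

## 4. Proof of Theorem B(b)

Let $T=\{\lambda\}\cup\{n^\frown\pi:n\in\omega,\ \pi\in T_n\}$. The nodes of $Q$ are the strategies $a$ that are visited at some stage and satisfy $\sigma_{|a|}\in T$. Each node is its own owner, and the root is $\lambda$. The parent of $a\ne\lambda$ is $a{\restriction}l$, where $\sigma_l$ is $\sigma_{|a|}$ with its last entry removed.

For any computable copy $\mathcal M$ of $\mathcal S$, the set $F$ is finite. Put $y_v=z_v$ outside $F$. Choose the finitely many remaining $y_v$, from the leaves of $F$ towards the root, using Lemmas 7(c) and 8(b). The result is a computable section. So $\operatorname{CatSpec}(\mathcal S)$ contains every degree, and Lemma 6 gives $\operatorname{CatSpec}(\mathcal A)=\mathcal L$.

The computable map $a\mapsto\sigma_{|a|}$ restricts to an isomorphism from the tree of live nodes onto $T$. Its inverse $\sigma_j\mapsto a_j$ is computable from $\emptyset''$. Hence
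$$\operatorname{Spec}(\vec T)\cap\{\mathbf x:\mathbf x\ge\mathbf 0''\}\subseteq\mathcal L\subseteq\operatorname{Spec}(\vec T).$$
Under hypothesis (b), the two outer sets are equal. ∎

## 5. Proof of Theorem B(a)

Assume that every $T_n$ has a $\mathbf 0''$-computable path.

We now let a single strategy own an entire copy of $T_n$, so that following a path does not require $\emptyset''$. The price is that $F$ may be infinite, and Lemma 7 does not tell us which points to choose over $F$. We add nodes through which any error in these choices can be passed out of $F$, into a further copy of $T_n$, and then along a path of that copy. A live branch that uses the added nodes infinitely often will compute $\emptyset''$, which is harmless by hypothesis.

### 5.1 The tree

Each node other than the root has a *type*. There are *main* types $[n,a,\pi]$, with $\pi\in T_n$, and *pointer* types $\langle n,a,i\rangle$, with $i\in\omega$. In both cases the owner is $a$. Formally, a node is the finite sequence of types leading to it from the root, so different nodes may have the same type. The children are given by three rules.

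1. The root has a child of type $[\,|a|,a,\lambda]$ for each strategy $a$ that is ever visited.
2. A node of type $[n,a,\pi]$ has a child of type $[n,a,\pi^\frown j]$ for each $\pi^\frown j\in T_n$. It also has a child of type $\langle n,a,i\rangle$ for each $i\in\omega$ such that $a^\frown i$ is ever visited.
3. A node of type $\langle n,a,i\rangle$ has a child of type $[n,a^\frown i,\lambda]$. It has a second child, of type $[n,a^\frown\infty,\lambda]$, if $a^\frown\infty$ is visited at some stage after a visit to $a^\frown i$.

These rules meet the requirements of Section 3.1. The live children of the root are the children $r_n$ of type $[n,a_n,\lambda]$, one for each $n$.

**Lemma 9.** *A degree computes a live branch from $r_n$ if and only if it computes a path through $T_n$. Hence $\mathcal L=\operatorname{Spec}(\vec T)$.*

*Proof.* A path $p$ through $T_n$ computes the live branch with types $[n,a_n,p{\restriction}j]$ for $j\in\omega$.

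Conversely, take a live branch from $r_n$. If it contains finitely many pointers, the types along a tail of it spell out a path through $T_n$. If it contains infinitely many pointers, its owners are true strategies of unbounded length. By (4) it then computes $\emptyset''$, and hence a path through $T_n$. ∎

### 5.2 Computing a section

By Lemmas 6 and 9, it remains to show that every $\mathbf x\in\operatorname{Spec}(\vec T)$ lies in $\operatorname{CatSpec}(\mathcal S)$. Fix $\mathcal M,g,k,F$ and $z$ as in Section 3.5. By Lemma 8(a), it suffices to find an $\mathbf x$-computable section.

Fix $\mathbf x$-computable paths $p_n\in[T_n]$ for the finitely many $n\le k$. For $j\le k$, let $t_j$ be the true outcome of $a_j$, so that $a_{j+1}=a_j^\frown t_j$. We use the following finite information as a parameter: the strategy $a_{k+1}$ and, for each $j\le k$ with $t_j$ finite, the set of $i<t_j$ such that $a_j^\frown i$ is ever visited.

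Every node of $F$ other than the root has type $[n,a_j,\pi]$ or $\langle n,a_j,i\rangle$, with $n\le j\le k$. Let $G$ consist of:

* (G1) all main nodes in $F$;
* (G2) all pointers in $F$ of type $\langle n,a_j,i\rangle$ with $t_j\in\{i,\infty\}$;
* (G3) all nodes of type $[n,a_{k+1},\pi]$ with $n\le k$ and $\pi\subset p_n$.

Membership of a node in $G$ is decidable from $\mathbf x$. All nodes of $G$ are live, and the root is not in $G$.

**Step 1: each $v\in G$ has a child $v^+\in G$, which $\mathbf x$ can find.**

A node of type $[n,a_j,\pi]$ in (G1) has a child of type $\langle n,a_j,i\rangle$ in (G2). Take $i=t_j$ if $t_j$ is finite. Otherwise take $i=0$, recalling that the first outcome of $a_j$ is $0$.

A node of type $\langle n,a_j,i\rangle$ in (G2) has a child of type $[n,a_{j+1},\lambda]$. This child is in (G1) if $j<k$, and in (G3) if $j=k$.

For a node in (G3), follow $p_n$ one step further.

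**Step 2: there are $\mathbf x$-computable points $b_v\in\mathcal M$ over the nodes $v\in Q$, with $b_v=z_v$ outside $F$, such that**
$$R(b_v,b_w)\quad\text{whenever }w\notin G\text{ is a child of }v. \tag{5}$$

For $v\notin F$, condition (5) follows from Lemma 7(a). We treat the nodes of $F$ in three groups.

*Pointers.* Let $v\in F$ have type $\langle n,a_j,i\rangle$. We can list all its children, because the second child exists exactly when $t_j\ne i$. A child with owner $a_{j+1}$ is in $G$. Any other child $w$ is dead, so it is outside $F$ and $b_w=z_w$ is already defined. Thus (5) imposes an explicit finite list of conditions on $b_v$. They are satisfiable by Lemma 8(b), and we find $b_v$ by search.

*Main nodes.* Let $v\in F$ have type $[n,a_j,\pi]$. Its main children are in $G$. If $t_j=\infty$, so are all its pointer children. If $t_j$ is finite, its children outside $G$ are the pointers of type $\langle n,a_j,i\rangle$ such that $i<t_j$ and $a_j^\frown i$ is ever visited. Our parameter lists these, and their points have just been defined. Again we find $b_v$ by search.

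*The root.* Its children in $F$ are main nodes, so they lie in $G$. Each strategy owns at most one child of the root. By Lemmas 7(c) and 8(b), some point over $*$ is $R$-related to $z_w$ for every child $w\notin F$. Fix such a point $b_*$ as one further parameter.

**Step 3: correct the points over $G$.**

Define $y_v$ by recursion on the depth of $v$. If $v\notin G$, put $y_v=b_v$.

Suppose $v\in G$ has parent $u$. Let $b'_v$ be the unique point with $E_{v^+}(b_v,b'_v)$. Under $g^{-1}$, the points $b_v$ and $b'_v$ correspond to finite sets whose sizes have opposite parity. So exactly one of $R(y_u,b_v)$ and $R(y_u,b'_v)$ holds. Let $y_v$ be the point for which it holds.

The family $(y_v)$ is $\mathbf x$-computable. We check that it is a section. Let $w$ be a child of $v$.

* If $w\in G$, then $R(y_v,y_w)$ holds by the choice of $y_w$.
* If $w\notin G$, then $y_w=b_w$. The point $y_v$ either equals $b_v$ or differs from it only in the coordinate $v^+$, and $v^+\neq w$ because $v^+\in G$. So $R(y_v,y_w)$ follows from (5).

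Finally, a dead node $v$ lies outside $F\cup G$, so $y_v=z_v=g(0_v)$ by Lemma 7(b). Thus $(y_v)$ is a section, and Theorem B(a) is proved. ∎

## 6. Proofs of Theorems A and C

**Proof of Theorem A.** Apply Proposition 4 with $Z=\emptyset$. It gives a non-treeable degree $\mathbf d<\mathbf 0''$ and a sequence $\vec T$ with $\operatorname{Spec}(\vec T)=\{\mathbf x:\mathbf x\ge\mathbf d\}$. Every $T_n$ has a $\mathbf d$-computable path, and hence a $\mathbf 0''$-computable path. By Theorem B(a), $\mathbf d$ is a degree of categoricity. It is not a strong degree of categoricity, since those are treeable.

For computable $\alpha\ge2$, apply Proposition 4 to a $\Pi^0_2$ singleton of degree $\mathbf 0^{(\alpha)}$. The resulting non-treeable degree satisfies $\mathbf 0''\le\mathbf 0^{(\alpha)}<\mathbf d<\mathbf 0^{(\alpha+2)}$. It is a degree of categoricity by Theorem B(b). ∎

**Proof of Theorem C.** Strong degrees of categoricity are treeable, as noted after Lemma 1.

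Conversely, let $\mathbf d\le\mathbf 0''$ be the least degree of a path through a computable tree $T$. Apply Section 5 with $T_n=T$ for all $n$. The structure $\mathcal A=(\mathcal S,0_*)$ has degree of categoricity $\mathbf d$. By Lemmas 5 and 9, $(\mathcal S,(*,\{r_0\}))$ is a computable copy of $\mathcal A$, and every isomorphism between the two computes a path through $T$. Every such isomorphism therefore computes $\mathbf d$. ∎

## References

[BKY] N. Bazhenov, I. Kalimullin, M. Yamaleev, *Degrees of categoricity and spectral dimension*, J. Symb. Log. 83 (2018), 103–116.

[CFS] B. Csima, J. Franklin, R. Shore, *Degrees of categoricity and the hyperarithmetic hierarchy*, Notre Dame J. Form. Log. 54 (2013).

[CH] B. Csima, M. Harrison-Trainor, *Degrees of categoricity on a cone*, arXiv:1506.03066.

[CN] B. Csima, K. M. Ng, *Every $\Delta^0_2$ degree is a strong degree of categoricity*, J. Math. Log. 22 (2022).

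[CR] B. Csima, D. Rossegger, *Degrees of categoricity and treeable degrees*, arXiv:2209.04524.

[CS] B. Csima, J. Stephenson, *Finite computable dimension and degrees of categoricity*, Ann. Pure Appl. Logic 170 (2019).

[DKL+] R. Downey, A. Kach, S. Lempp, A. Lewis-Pye, A. Montalbán, D. Turetsky, *The complexity of computable categoricity*, Adv. Math. 268 (2015).

[FKM] E. Fokina, I. Kalimullin, R. Miller, *Degrees of categoricity of computable structures*, Arch. Math. Logic 49 (2010).

[JM] C. Jockusch, T. McLaughlin, *Countable retracing functions and $\Pi^0_2$ predicates*, Pacific J. Math. 30 (1969).

[LG] J. Lakerdas-Gayle, *Isomorphism spectra and computably composite structures*, arXiv:2501.16586.

[LR] M. Li, J. Reimann, *Turing degrees and randomness for continuous measures*, arXiv preprint, 2019.

[Sa] G. Sacks, *Higher Recursion Theory*, Springer, 1990.

[Tu] D. Turetsky, *Coding in the automorphism group of a computably categorical structure*, arXiv:1905.07850.
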